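# Exact Scaling Theory of Entanglement in Cluster Models of the Many-Body Localization Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the eigenstate entanglement across the many-body localization (MBL) transition for all one-dimensional cluster schemes in which thermal regions interact on contact. One function fixes it at all interval and system sizes: the probability $P(L)$ that a ring of length $L$ is fully thermal. The localized fraction of the infinite chain is exactly $\exp[-\int P(L)\,dL/L]$. A critical sub-thermal volume law and an entanglement jump therefore exclude each other, and when the former occurs we obtain its scaling function in closed form. We then treat the Morningstar–Huse avalanche renormalization group, counting the regions swept by halted avalanches as thermal. We prove that its half-system entanglement density jumps from zero to one, while the entanglement of every fixed interval is continuous and fully thermal at the critical point. The crossover follows a parameter-free scaling law and is logarithmically slow.

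---

Highly excited eigenstates of a disordered chain have volume-law entanglement in the thermal phase and area-law entanglement in the MBL phase. How one turns into the other is a basic question about the transition. Grover showed that if the entanglement of a finite interval is continuous, it must be thermal at the critical point [1]. Exact diagonalization instead suggested a discontinuity [2].

Dumitrescu, Vasseur and Potter (DVP) addressed the question by simulating a cluster renormalization group (RG) [3], building on Refs. [4]. At criticality they found a sub-thermal volume law, with a bimodal distribution made of a power law and a thermal peak. In the infinite system they found a jump from thermal entanglement to a pure area law.

Later theories are based on avalanches [5]. Thiery *et al.* argued from monotonicity that a continuous transition requires a thermal critical point. They concluded that the critical point of their scheme is localized, with no volume law [6]. A Kosterlitz–Thouless flow was then proposed [7,8]. Morningstar and Huse (MH) built avalanches into a block RG [9], and Morningstar, Huse and Imbrie (MHI) analyzed its asymptotic flow [10]. This RG is the standard current description, and its critical point is also regarded as localized. None of these works determines the entanglement as a function of both interval and system size.

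Here we obtain that function exactly for a general class of schemes, together with a criterion for a jump. The MH RG belongs to this class once the spins absorbed by halted avalanches are counted. We prove that its local entanglement has no jump.

**Cluster schemes –** Disorder enters through thermal *seeds*. These are intervals with independent, identically distributed lengths, whose left ends form a Poisson process of density $\lambda$.

A scheme is a translation-invariant rule that acts on finite sets of seeds, on the line or on a ring. It returns disjoint closed intervals, the *clusters*, which cover the seeds and each contain at least one. On a ring it may instead return the whole ring, and $P(L)$ is the probability of this outcome. Points outside all clusters are *free*. We call it a *contact scheme* if the following holds.

**(C)** Disjoint intervals $K_1,\dots,K_n$ are the clusters of a sample if and only if they contain all its seeds and the seeds in each $K_i$, alone on the line, produce the single cluster $K_i$.

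The internal rules are otherwise arbitrary and need not be monotone.

Following Ref. [3], a cluster of length $m$ whose overlap with an interval is $o$ contributes $s_{\rm th}\min(o,m-o)$ to the entropy of that interval. For an interval of length $\ell\le L/2$, let $\hat s(\ell,L)=\overline S/(s_{\rm th}\ell)$, averaged over disorder and position.

As the interval slides, $o$ traces a trapezoid with $\int o=m\ell$ and $\int(2o-m)_+=m(\ell-m/2)_+$. Since $\min(o,m-o)=o-(2o-m)_+$,

$$\hat s(\ell,L)=\overline{\min(1,\,m_0/2\ell)}.\tag{1}$$

Here $m_0$ is the length of the cluster containing the origin, and $m_0=0$ if the origin is free.

Let $\rho(dm)\,dy$ be the total Poisson weight, including the factor $e^{-\lambda m}$, of the seed sets that produce one cluster with left end in $dy$ and length in $dm$. By (C), a ring has a given family of clusters with probability

$$e^{-\lambda(L-\sum_i m_i)}\prod_i\rho(dm_i)\,dy_i .\tag{2}$$

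Let $f(L)$ be the probability that the origin is free. Summing (2) over the other clusters gives

$$\mathrm{Prob}(m_0\in dm)=m\,f(L-m)\,\rho(dm),\qquad 0<m<L.\tag{3}$$

**Thermal peak and the infinite system –** The weights $f$ and $\rho$, and hence the entanglement, can be recovered from $P$ alone.

**Theorem 1.** *In any contact scheme, let $\Phi(p)=p+\lambda-\int e^{-pm}\rho(dm)$. Then*

$$\int_0^\infty\! e^{-pL}f(L)\,dL=\frac1{\Phi(p)},\qquad \ln\frac{\Phi(p)}p=\int_0^\infty\! e^{-pL}P(L)\frac{dL}L.\tag{4}$$

*The free fraction $f(L)$ converges to*

$$f_\infty=\exp\Big[-\int_0^\infty P(L)\frac{dL}{L}\Big].\tag{5}$$

*The infinite-system entanglement obeys*

$$1-\hat s(\ell,\infty)=f_\infty B(\ell),\qquad B(\ell)=1+\int m\Big(1-\frac m{2\ell}\Big)_+\rho(dm),\tag{6}$$

*with $1\le B\le1+\lambda\ell/2$. As $\ell\to\infty$, $\overline S\to s_{\rm th}\int_0^\infty P(L)\,dL$.*

*Proof.* Cut the ring at a free origin. By (2), the Laplace transform of $f$ is $\sum_n\tilde\rho(p)^n/(p+\lambda)^{n+1}$, where $\tilde\rho$ is the transform of $\rho$. Since $f\le1$, the series converges for every $p>0$. It equals $1/\Phi$, and the total mass of $\rho$ satisfies $|\rho|\le\lambda$.

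Normalization of (3) reads

$$1-P(L)=f(L)+\int_{m<L}m\,f(L-m)\,\rho(dm).\tag{7}$$

Its transform is $1/p-\tilde P(p)=\Phi'/\Phi$. Integrating from $p$ to $\infty$, where $\Phi/p\to1$, gives (4).

Now let gaps with exponential lengths of rate $\lambda$ alternate with clusters of law $\rho/\lambda$. The sequence terminates with probability $1-|\rho|/\lambda$ at each step. Then $f(L)$ is the probability that $L$ lies in a gap. By the renewal theorem [11], $f\to[1+\int m\,\rho(dm)]^{-1}$ if $|\rho|=\lambda$, and $f\to0$ otherwise. In both cases the limit is $\lim_{p\to0}p/\Phi$, which is (5).

Equations (1) and (3) give (6). If $f_\infty>0$, they also give $\overline S/s_{\rm th}\to\frac12f_\infty\int m^2\rho(dm)$. This equals $\tilde P(0^+)$, because $\tilde P=-\partial_p\ln(\Phi/p)$. If $f_\infty=0$, both sides are infinite. ∎

Equation (4) has the form of Spitzer's identity for random walks [12], with the thermalization probability in place of the probability of a positive sum.

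Suppose that $P(L)$ is continuous in the disorder strength $W$ at each $L$, and that $\lambda$ stays bounded. Let $W_c$ be the edge of the phase with $f_\infty=0$. Then

$$\hat s(\ell,\infty)\text{ jumps at }W_c\quad\Longleftrightarrow\quad\int_0^\infty P(L;W_c)\frac{dL}L<\infty.\tag{8}$$

Indeed, if the integral is finite, (6) gives $\hat s<1$ at $W_c$. If it diverges, Fatou's lemma gives $f_\infty\to0$ as $W\to W_c$, so $\hat s\to1$. This makes the alternative of Ref. [6] quantitative, and it requires no monotonicity.

**Half-system entanglement at a scale-invariant critical point –** Suppose first that the thermal peak keeps a finite weight at criticality, as in the data of Ref. [3].

**Theorem 2.** *If $P(L)\to a\in(0,1)$, the law of $u=m_0/L$ converges to*

$$a\,\delta(u-1)+(1-a)\frac{\sin\pi a}{\pi}\,u^{a-1}(1-u)^{-a}.\tag{9}$$

*For fixed $t=2\ell/L\le1$,*

$$1-\hat s(\ell,L)\to\frac{1-a}{1+a}\,\frac{\sin\pi a}{\pi a}\,t^a\,{}_2F_1(a,a;a+2;t).\tag{10}$$

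*In particular, $\hat s(L/2,L)\to a(2-a)$.*

*Proof.* We have $p\Phi'/\Phi=1-p\tilde P\to1-a$ as $p\to0$, so $\Phi$ is regularly varying with index $1-a$. Karamata's Tauberian theorem [11], applied to $1/\Phi$ and to $\Phi'$, gives

$$\int_0^Lf\sim\frac1{\Gamma(2-a)\Phi(1/L)},\qquad \int_0^Lm\,\rho(dm)\sim\frac{(1-a)L\,\Phi(1/L)}{\Gamma(1+a)}.$$

Differentiating $1/\Phi$ gives the identity $Lf(L)=\int_0^L[1-P(y)]f(L-y)\,dy$. Since $f\le1$ and $\int_0^Lf\to\infty$, it implies $Lf(L)\sim(1-a)\int_0^Lf$. Thus $f$ is regularly varying with index $-a$.

Inserting these asymptotics in (3) gives the density in (9) on every $[0,u]$ with $u<1$. That density has mass $1-a$, and the remaining mass sits at $u=1$. Equation (1) and Euler's integral then give (10). ∎

The density in (9) is a generalized arcsine law, familiar from renewal theory [11]. Ordinary finite-size scaling, $P\simeq\mathcal P(L/\xi)$ with $\mathcal P(0)=a$ and $\xi\sim|W-W_c|^{-\nu}$, turns (5) into an exponent relation:

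$$1-\hat s(\ell,\infty)=|W-W_c|^{\,a\nu+o(1)}.\tag{11}$$

To first order in $a$, a ring holds at most one macroscopic cluster, with number density $a\,u^{-2}du$. A randomly placed half-system then has normalized entropy $\sigma$ with density $2$ on $[(2u-1)_+,u]$. For $u>1/2$ there is also an atom of weight $2u-1$ at $\sigma=2u-1$. Integrating over $u$ gives, for $\sigma>0$,

$$\mathrm{Prob}(\sigma)=a\,\delta(\sigma-1)+\frac{2a}{\sigma(1+\sigma)^2}+O(a^2).\tag{12}$$

DVP clusters can skip sites, so their scheme does not satisfy (C), and a comparison is only indicative. It is nevertheless close. The logarithmic slope of (12) across their fitting window $0.1\le\sigma\le0.8$ is $-1.47$, and they report $-1.4\pm0.2$. Their peak weight is of order $10^{-2}$ and $\nu\approx3.2$, so $a\nu\approx0.03$. At $\xi=10^3$ one still has $\xi^{-a}\approx0.93$, which would look like a jump.

**Avalanche RG –** The MH RG [9] acts on alternating thermal (T) and insulating (I) blocks. An I block of decay length $\zeta$ has a deficit $d$, equal to its length times $1/\zeta-1$. The avalanche threshold is $\zeta=1$. As the cutoff $\Lambda$ grows, there are two moves:

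- An I block with $d=\Lambda$ joins its two neighbors into one T block.
- A T block of length $\Lambda$ is absorbed into an I block of deficit $d_1+d_2-\Lambda$.

For the bare model, take the connected components of the seeds as T blocks. Seed lengths have a density on $[0,1]$. All bare I blocks share the value $x_0=1/\zeta_0-1>0$.

MH interpret the first move as two avalanches that meet, and the second as an avalanche that halts. A halted avalanche has absorbed a *collar* of spins on each side of its T block. These spins belong to the thermal cluster [3,6], but they do not appear in the T-block fraction of Refs. [9,10]. We keep track of them as follows.

1. Each bare T block starts as an *active* cluster, equal to its own *core*.
2. Both ends of an active cluster advance at speed $1/(2x_0)$ in $\Lambda$.
3. Clusters that touch merge. The new core is the smallest interval containing their cores.
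4. When $\Lambda$ reaches the length of its core, a cluster *halts* and loses its core.

An isolated core of length $k$ thus acquires collars of length $k/(2x_0)$, the standard avalanche result [5,6].

This process is exactly the MH RG. Identify the cores with T blocks, and give the region between consecutive cores the deficit

$$d=\Lambda+x_0\times(\text{free length in the region}).\tag{13}$$

This quantity is constant while the fronts advance. The fronts meet when $d=\Lambda$, which is the first move. When a cluster halts, the free lengths on its two sides add, giving $d_1+d_2-\Lambda$, which is the second move. A ring becomes thermal when its last active cluster closes on itself, which is the MH criterion.

Clusters only grow, and they interact only by touching. So (C) holds, both for the full RG and for the RG stopped at any $\Lambda$.

**Full scaling form of $S(\ell,L,\lambda)$ –** Let $x(\Lambda)$ be $x_0$ times the free fraction of the infinite chain at cutoff $\Lambda$. In the MBL phase, $x(\infty)=1/\zeta_\infty-1$, where $\zeta_\infty$ is the renormalized decay length of Ref. [9]. Below, $c$ and $C$ denote positive constants that depend only on $x_0$ and the seed-length law.

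**Theorem 3.** *For every $x_0$ and every such seed law there is a critical density $0<\lambda_c<\infty$ with the following properties.*

*(i) The localized fraction is $f_\infty=x(\infty)/x_0$. It is continuous in $\lambda$, and positive exactly when $\lambda<\lambda_c$. For $\lambda<\lambda_c$ the entanglement obeys an area law, whose constant diverges as $\lambda\to\lambda_c$. For every $\ell$, $\hat s(\ell,\infty)$ is continuous at $\lambda_c$ and equals $1$ for $\lambda\ge\lambda_c$.*

*(ii) As $L\to\infty$, $\hat s(L/2,L)\to0$ for $\lambda\le\lambda_c$, and $\hat s(L/2,L)\to1$ for $\lambda>\lambda_c$.*

*(iii) Uniformly for $\lambda_c/2\le\lambda\le\lambda_c$ and $3\ell\le L\le\infty$, as $x(\ell)\to0$,*

$$1-\hat s(\ell,L)=\frac{x(L)}{x(\ell)}\Big[1+O\Big(\sqrt{x(\ell)\,|\ln x(\ell)|}\Big)\Big].\tag{14}$$

*(iv) In the same range of $\lambda$ there is a length $\xi$, finite for $\lambda<\lambda_c$ and diverging at $\lambda_c$, such that for large $\bar\Lambda=\min(\Lambda,\xi)$,*

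$$\frac{c}{\ln\bar\Lambda}\le x(\Lambda)\le C\,\frac{\ln\ln\bar\Lambda}{\ln\bar\Lambda}.\tag{15}$$

*For small $\delta=\lambda_c-\lambda>0$, one has $f_\infty\le C\ln\ln(1/\delta)/\ln(1/\delta)$.*

The proof is in the supplementary material. The mechanism is visible in (13): a halted cluster has zero net deficit, so the whole excess decay rate is carried by free spins. The decay length can reach the avalanche threshold only when no free spins remain.

For $1\ll\ell\ll\min(L,\xi)$, Eqs. (14) and (15) give

$$1-\hat s(\ell,L)\approx\frac{\ln\ell}{\ln\min(L,\xi)}.\tag{16}$$

We have proved this form up to double-logarithmic factors. Those factors cancel if one inserts the asymptotic flow $x\simeq1/\ln\Lambda$ proposed by MHI, which we do not use. Equation (14) has no such ambiguity.

The competing pictures thus describe different limits. At criticality, an interval of size proportional to $L$ has vanishing entanglement density, while any fixed interval becomes thermal as $L\to\infty$, in line with Ref. [1]. On the MBL side, intervals with $\ell\ll\xi$ do not follow a pure area law, and they are nearly thermal when $\ln\ell\ll\ln\xi$. The convergence is so slow that finite systems will suggest a jump.

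These are theorems about coarse-grained schemes with the entanglement prescription of Ref. [3]. They do not decide which scheme describes a given Hamiltonian. In particular, Thiery *et al.* assign a negative net deficit to halted regions, and they note that their conclusions rely on this sign [6]. The MH rules are the marginal case. The two avalanche theories, which both predict a vanishing half-system entanglement density at criticality, therefore disagree on the jump. For any contact scheme, Eq. (8) decides that question from the thermalization probability alone.

---

## Supplementary material

Throughout, $v=1/x_0$ and $z(\Lambda)=1/x(\Lambda)$. Primes denote $d/d\Lambda$.

### A. Exact flow equations

Let $\rho_\Lambda$ be the weight $\rho$ for the RG stopped at $\Lambda$, now also recording the core and collars. The weight of an active cluster decays at rate $v\lambda$, through the factor $e^{-\lambda m}$. Two clusters join with weight $v\,d\Lambda/2$ for each active end facing the gap between them. These are the terms of the master equation of the following *tagged cluster*, whose law is $\rho_\Lambda/\lambda$:

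- It starts as a bare T block.
- While it is active, each end advances at speed $v/2$. At rate $v\lambda/2$, each end also attaches an independent copy of the process, taken at the same $\Lambda$.
- It halts when $\Lambda$ equals its core length $k$.

The equation is triangular in the number of seeds, so its solution is unique. The construction is a Wild sum [13]. At finite $\Lambda$ it is dominated by a Yule tree, so all moments used below are finite. The part that eventually halts has law $\rho/\lambda$.

Write $\langle\cdot\rangle$ for averages over the tagged cluster. Theorem 1, applied at cutoff $\Lambda$, gives $z=v(1+\lambda\langle m\rangle)$. Define

$$\gamma=v\lambda\,\mathrm{Prob}(\text{active}),\quad A=v\lambda\langle m;\text{active}\rangle,\quad E=v\lambda\langle k-\Lambda;\text{active}\rangle,\quad Q=v\lambda\langle m^2\rangle.$$

The function $\gamma$ is nonincreasing, and $A\le z$.

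Given that the cluster is active, its core and two collars are independent. Each collar is distributed as a length that grows at speed $v/2$ and jumps by halted clusters at rate $(v/2)\rho_\Lambda^{\rm halted}$. The master equation preserves this product form, because halting depends only on the core and a merger keeps the two outer collars. This is the block independence noted in Ref. [9].

Let $w$ be $\Lambda$ plus the mean length of both collars. Then $A=E+\gamma w$, and the rates above give

$$z'=\gamma z,\qquad E'=-\gamma(1-A),\qquad w'=1+z-A,\qquad (Q/z)'=2A.\tag{S1}$$

For example, $E$ loses $\gamma$ as the cutoff rises. Mergers of two active clusters, of total weight $\gamma^2$, add one core and two collars, which contributes $\gamma A$. It follows that

$$w\le\Lambda(1+z),\qquad Q\le Cz(1+\Lambda z),\tag{S2}$$

where the second bound holds for bounded $\lambda$.

The quantity $H=(1-E)/z$ is the total deficit minus the total core length, per unit length. This is $1/\tilde\zeta-1$ in the notation of Ref. [9]. With $V=wz$, Eq. (S1) gives

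$$H'=-\gamma^2V/z^2,\qquad V'=z(1+z-E),\qquad V(0)=0.\tag{S3}$$

We will use two elementary bounds. A cluster with $k>y$ stays active until cutoff $y$. Hence, for $K>1$,

$$E(\Lambda)\le\int_\Lambda^{K\Lambda}\!\gamma+\frac{Q(\Lambda)}{K\Lambda},\qquad \Lambda\gamma(\Lambda)\le2\int_{\Lambda/2}^\Lambda\gamma.\tag{S4}$$

### B. Monotonicity

*Adding seeds on the line.* At every $\Lambda$, adding seeds enlarges the covered set, and each core lies inside a core of the larger system. Both inclusions hold initially. They survive growth, because active ends have equal speeds. They survive mergers, because touching clusters lie in one cluster of the larger system. They survive halting, because a longer core halts later.

*Raising $\lambda$ for the tagged cluster.* Couple the processes at $\lambda<\lambda^*$ so that the first starts shorter and its attachments are a thinning of those of the second. Let $k_L$ and $k_R$ be the core length plus the left or right collar. Set $k=k_L=k_R=-\infty$ for a halted cluster. Attaching cluster 2 on the right of an active cluster 1 gives

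$$m=m_1+m_2,\quad k_R=k_{R1}+m_2,\quad k_L=\max(k_{L1},m_1+k_{L2}),\quad k=\max(k_1,k_{R1}+k_{L2}).$$

These maps, their mirror images, growth and halting all preserve the order of the four lengths. By induction over the tree,

$$\gamma(\Lambda;\lambda^*)\ge(\lambda^*/\lambda)\,\gamma(\Lambda;\lambda),\qquad z(\Lambda;\lambda^*)\ge z(\Lambda;\lambda).\tag{S5}$$

As $\lambda^*\to\lambda$, the two trees coincide with probability tending to one. So $\gamma$, $z$ and $E$ are continuous in $\lambda$ at finite $\Lambda$.

### C. Stability and continuity

Define $\eta=(1+z)(E+\Lambda\gamma)$.

**Lemma.** *If $\eta(\Lambda_0)<1/8$, then $\int_{\Lambda_0}^\infty\gamma\le2E(\Lambda_0)$ and $z(\infty)\le z(\Lambda_0)+1/3$.*

*Proof.* Let the subscript $0$ denote values at $\Lambda_0$. Initially $A\le\eta_0$. As long as $A\le1/2$, we have $E'\le-\gamma/2$. Then $E\le E_0$ and $\int_{\Lambda_0}^\Lambda\gamma\le2E_0\le1/4$. Consequently $z\le e^{1/4}z_0$ and $\Lambda\gamma\le\Lambda_0\gamma_0+2E_0$. By (S2),

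$$A=E+\gamma w\le(1+2e^{1/4})\,\eta_0<0.45.$$

So $A$ never reaches $1/2$. Finally, $z(\infty)-z_0\le2e^{1/4}z_0E_0<1/3$. ∎

Conversely, if $z(\infty)<\infty$, then $\gamma$ is integrable. Equation (S4) with $K\to\infty$ gives $\eta\to0$. The set $\{\lambda:z(\infty)<\infty\}$ is therefore the set where $\eta<1/8$ at some cutoff, and it is open.

By (S5) this set is an interval $[0,\lambda_c)$. It contains all small $\lambda$, since $\eta(0)\to0$ as $\lambda\to0$. On it, $H$ decreases to $x(\infty)>0$, so $E<1$ at all cutoffs. As $E(0)$ grows without bound with $\lambda$, we get $\lambda_c<\infty$. By continuity,

$$E(\Lambda)\le1\quad\text{for all }\Lambda\text{ and all }\lambda\le\lambda_c.\tag{S6}$$

If $z(\infty)<\infty$, the tagged cluster halts almost surely and $1+\int m\,\rho(dm)=z(\infty)/v$. If $z(\infty)=\infty$, then either $|\rho|<\lambda$ or $\int m\,\rho(dm)=\infty$. In every case Theorem 1 gives $f_\infty=x(\infty)/x_0$.

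Near any $\lambda<\lambda_c$, the Lemma makes the convergence $x(\Lambda)\to x(\infty)$ uniform, so $x(\infty)$ is continuous there. At $\lambda_c$,

$$\limsup_{\lambda\to\lambda_c}x(\infty;\lambda)\le x(\Lambda;\lambda_c)$$

for every $\Lambda$, and the right side tends to zero. With (6), this proves the continuity statements in (i).

*Area law.* Fix $\lambda<\lambda_c$; in this paragraph constants may depend on $\lambda$. Let $Y=v\lambda\langle(k-\Lambda)^2;\text{active}\rangle$. Let $w_2$ be the second moment of $\Lambda$ plus both collars. Then $w_2\le w^2+\Lambda Q\le C\Lambda^2$ for $\Lambda\ge1$. A merger adds this length to the two excesses $k-\Lambda$, so

$$Y'=-2E+\gamma Y+2E^2+4\gamma wE+\gamma^2w_2.$$

For large $\Lambda$, this gives $z\,(Y/z)'\le-E+C(\Lambda\gamma)^2$. Hence $\int^\Lambda E\le C+C\int^\Lambda(y\gamma)^2dy$.

The Lemma gives $E(\Lambda)\ge\frac12\int_\Lambda^\infty\gamma$ for large $\Lambda$, and hence $\int^\Lambda y\gamma\,dy\le C+2\int^\Lambda E$. Since $y\gamma(y)\to0$, these two inequalities force both integrals to stay bounded.

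Thus $\int_0^\infty A<\infty$, $Q$ is bounded by (S1), and $\int m^2\rho(dm)<\infty$. This is the area law. Since $P(L)\le\lambda L$, its constant satisfies $\int P\,dL\ge-\ln f_\infty-\lambda$, which diverges at $\lambda_c$. This completes (i).

### D. The critical flow

Suppose that $E\le1$ at all cutoffs, as in (S6). Then $0\le H\le1/z$ and $z^2\le V'\le z(z+1)$. In particular, $v^2\Lambda\le V\le\Lambda z(z+1)$.

For $\Lambda_1<\Lambda_2$, write $z_i=z(\Lambda_i)$. The Cauchy–Schwarz inequality and (S3) give

$$\Big(\ln\frac{z_2}{z_1}\Big)^2\le\int_{\Lambda_1}^{\Lambda_2}\frac{\gamma^2V}{z^2}\int_{\Lambda_1}^{\Lambda_2}\frac{z^2}{V}\le\frac1{z_1}\ln\Big[\frac{\Lambda_2}{\Lambda_1}\,\frac{z_2(z_2+1)}{v^2}\Big].\tag{S7}$$

If $z(\Lambda)>e\,z(1)$, choose $\Lambda_2=\Lambda$ and $z_1=z_2/e$. This gives

$$z(\Lambda)\le C\ln\Lambda,\qquad\Lambda\ge2.\tag{S8}$$

Next let $z=z(\ell)$ be large, and set $\epsilon(\ell)=(\ln z/z)^{1/2}$. By (S7), $z$ cannot drop by a factor $e$ between $\ell$ and $\ell/z^5$. A second use of (S7) then gives

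$$z(\Lambda)=[1+O(\epsilon)]\,z(\ell)\qquad\text{for }\ell/z^5\le\Lambda\le\ell.\tag{S9}$$

For the lower bound on $z$, define $\xi=\inf\{\Lambda\ge1:\eta(\Lambda)<1/8\}$. Take a large $\Lambda<\xi$ and $K=\ln^4\Lambda$. By (S2) and (S8), $(1+z)Q/(K\Lambda)\le1/16$. Since $\eta\ge1/8$, Eq. (S4) yields

$$\int_{\Lambda/2}^{K\Lambda}\gamma\ge\frac1{32\,[1+z(\Lambda)]}.$$

If $z(\Lambda/2)\ge z(\Lambda)/2$, then $z'=\gamma z$ shows that $z$ gains at least $v/[64(1+v)]$ across this window. Otherwise it gains at least $v/2$ already between $\Lambda/2$ and $\Lambda$.

There are at least $c\ln\Lambda/\ln\ln\Lambda$ disjoint windows of this kind below $\Lambda$. Beyond $\xi$, the Lemma allows $z$ to grow by at most $1/3$. Together with (S8), this proves (15). It also shows that $\xi\to\infty$ as $\lambda\to\lambda_c$, because $z(\infty)$ diverges there.

### E. Finite rings

Define $Z(y)=v[1+\int_{m<y}m\,\rho(dm)]$. We first show that

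$$\frac v{z(L)}\le f(L)\le\frac v{Z(L/2)}.\tag{S10}$$

Let $\pi(L)$ be the probability that no seed covers a given point of the ring. It is nonincreasing in $L$ and constant for $L\ge1$. Let $q(y)$ be the probability that the seeds inside $(0,y)$, alone on the line, never reach $0$. By Sec. B, this event is decreasing in the seed set, and $q$ is nonincreasing.

The Harris inequality states that decreasing events of a Poisson process are positively correlated [14]. It gives the first of the following bounds, and deleting seeds gives the second:

$$\pi(L)\,q(L)^2\le f(L)\le\pi(L)\,q(L/2)^2.$$

Seeds inside an interval of length $L$ have all halted by cutoff $L$. So on a very long ring, the origin is free at cutoff $L$ with probability at most $\pi(L)q(L)^2$. That probability tends to $v/z(L)$, which proves the lower bound in (S10).

The displayed bounds also imply $f(y)\ge f(L)$ for $y\le L/2$. Equation (7) on a ring of length $L/2$ then gives $1\ge f(L)Z(L/2)/v$, which is the upper bound.

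Now take $\lambda_c/2\le\lambda\le\lambda_c$. A cluster of final length less than $y$ halts before cutoff $y$. Also, the clusters that are halted at any cutoff $\Lambda$ contribute to $\rho$. Therefore

$$z(\Lambda)-A(\Lambda)-Q(\Lambda)/y\le Z(y)\le z(y).$$

With $z=z(\ell)$, choose $\Lambda=\ell/z^4$ and $y=\ell/z$. Then $Q/y\le C/z$ by (S2). By (S2), (S4), (S6) and (S9),

$$A(\Lambda)\le1+2(1+z)\ln\frac{z(\Lambda)}{z(\Lambda/2)}=O(\epsilon z).$$

Applying (S9) at both $\ell$ and $2\ell$, we obtain

$$Z(y)=[1+O(\epsilon)]\,z(\ell)\qquad\text{for }\ell/z\le y\le2\ell.\tag{S11}$$

Since $(1-1/2z)\,Z(\ell/z)\le vB(\ell)\le Z(2\ell)$, it follows that $vB(\ell)=[1+O(\epsilon)]\,z(\ell)$.

For $L\ge3\ell$ and $0\le m\le2\ell$, Eqs. (S9)–(S11) give $f(L-m)=[1+O(\epsilon(\ell))]\,v/z(L)$. Equations (1) and (3) then give

$$1-\hat s(\ell,L)=f(L)+\int m\Big(1-\frac m{2\ell}\Big)_+f(L-m)\,\rho(dm)=[1+O(\epsilon)]\,\frac{z(\ell)}{z(L)}.$$

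This is (14), and the case $L=\infty$ follows by taking the limit. This proves (iii).

Rings at densities $\lambda_c$ and $\lambda_c-\delta$ can be coupled to agree with probability at least $1-\delta L$. By (S10),

$$f_\infty(\lambda_c-\delta)\le f(L;\lambda_c-\delta)\le f(L;\lambda_c)+\delta L.$$

Choosing $L=\delta^{-1/2}$ and using (15), (S10) and (S11) completes (iv).

### F. Half-system entanglement

For $\lambda<\lambda_c$, the law of $m_0$ converges to a proper probability distribution. So (1) gives $\hat s(L/2,L)\to0$. At $\lambda_c$, Eqs. (1), (14) and (S9) give $\hat s(L/2,L)\le\hat s(L/3,L)\to0$.

For $\lambda>\lambda_c$, Eq. (S5) and $z'=\gamma z$ give $z(\Lambda;\lambda)\ge c\,z(\Lambda;\lambda_c)^{\lambda/\lambda_c}$. By (15), this grows faster than $\ln\Lambda$ and violates (S8). The derivation of (S8) used only $E\le1$. Hence $E(\Lambda_0)>1$, and so $H(\Lambda_0)<0$, at some finite $\Lambda_0$.

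On a ring, define

$$D=x_0\times(\text{free length})-\sum_{\rm active}(k-\Lambda).$$

Growth, halting and the absorption of halted clusters leave $D$ unchanged. Mergers of active clusters lower it. A ring that does not become thermal ends with $D>0$, so it has $D>0$ at $\Lambda_0$.

Consider the alternating renewal sequence built from $\rho_{\Lambda_0}$. Let $g(L)$ be the probability that $L$ lies in a gap and that the segment $[0,L]$ has $D>0$. By the law of large numbers, $D/L\to H(\Lambda_0)<0$, so $g(L)\to0$. The cluster at the origin contributes nonpositively to $D$. Equation (2) at cutoff $\Lambda_0$ therefore gives

$$1-P(L)\le g(L)+\int_{m<L}m\,g(L-m)\,\rho_{\Lambda_0}(dm).$$

The right side tends to zero by dominated convergence. Thus $P(L)\to1$ and $\hat s(L/2,L)\to1$. This proves (ii) and completes the proof of Theorem 3. ∎
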